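\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\OQ}{O_{\mathbb Q}}
\newcommand{\oQ}{o_{\mathbb Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Limit laws for accessibility percolation on hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give independent uniform values to the vertices of the undirected $N$-cube and count the paths between two given vertices along which the values increase. We find the asymptotic law of this count below, inside and above the critical window, for endpoints at any Hamming distance $2\leq n\leq N$. In particular we obtain the exact limit of the accessibility probability throughout the window. Li (2015) had located the window when $n$ is proportional to $N$, and had shown that the probability stays away from $0$ and $1$ inside it.
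\end{abstract}

\section{Introduction}

Regard $H_N=\{0,1\}^N$ as an undirected graph in which $v$ and $v'$ are neighbors when their Hamming distance $H(v,v')$ equals $1$. Give the vertices independent uniform $[0,1]$ values $X_v$, and call a path \emph{accessible} when the values increase along it. We study the number $Z=Z_{N,x}$ of accessible paths from $u$ to $w$, given the values of $u$ and $w$. Its law depends only on $n=H(u,w)$ and $x=X_w-X_u$. We therefore take $u=\vec 0_N$ and $w=(\vec 1_n,\vec 0_{N-n})$, and let $\P$ be the law conditioned on $X_u=0$ and $X_w=x$. Both $n\in[2,N]$ and $x\in(0,1]$ may depend on $N$. Put
\begin{equation}\label{eq-M}
M_h(t)=\frac{d}{dt}\big((\sinh t)^h(\cosh t)^{N-h}\big)=(h+N\sinh^2t)(\tanh t)^{h-1}(\cosh t)^{N-2}
\end{equation}
and
\[
M=M_n(x),\qquad \ell=nx\coth x+(N-n)x\tanh x .
\]
Here $M$ is the usual first moment bound on $Z$, and $\ell$ is the typical length of an accessible path. We assume that, as $N\to\infty$,
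\begin{equation}\label{eq-assume}
\ell\to\infty,\qquad \frac nN\to\beta,\qquad x\to x_*,\qquad \frac{Nx^2}{\ell}\to\mu,\qquad M\to\lambda\in[0,\infty].
\end{equation}
The last four limits always exist along a subsequence. The first is automatic when $\lambda>0$ (Lemma~\ref{lem-small-x}).

The limit laws involve a random variable $W$. If $x_*=0$, set $W=1$. If $x_*>0$, let $\xi$ equal $\coth x_*$ with probability $\beta$ and $\tanh x_*$ otherwise, and put $\theta=\E\xi$, so that $\mu=x_*/\theta$. Start a population with one individual of weight $1$. Each individual lives forever and gives birth at rate $1$, and the weight of a child is that of its parent times an independent copy of $\xi$. Let $W_s$ be $e^{-\theta s}$ times the total weight at time $s$. This is a nonnegative martingale, and $W$ is its limit. When $\lambda>0$ we have $\E W=1$ and $W>0$ almost surely (Lemma~\ref{lem-W}). Our main result is the following.

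\begin{theorem}\label{thm-main}
Assume \eqref{eq-assume} and put $\kappa=e^{-x_*-2\mu}$. Let $W'$ be a copy of $W$ and let $K,K_1,K_2,\ldots$ be Poisson variables of mean $x_*+\mu$, all these variables being independent. Then
\begin{equation}\label{eq-mean}
\E Z\sim e^{-\mu}M .
\end{equation}
If $\lambda=0$, then
\begin{equation}\label{eq-sub}
\P(Z>0)\sim\kappa M,\qquad\text{and conditionally on $Z>0$,}\quad Z\Rightarrow 2^K .
\end{equation}
If $0<\lambda<\infty$, let $\Pi$ be, given all the variables above, Poisson of mean $\kappa\lambda WW'$. Then
\begin{equation}\label{eq-crit}
Z\Rightarrow\sum_{i=1}^{\Pi}2^{K_i},\qquad\text{and so}\quad \P(Z>0)\to1-\E e^{-\kappa\lambda WW'} .
\end{equation}
If $\lambda=\infty$, then
\begin{equation}\label{eq-super}
Z/\E Z\Rightarrow WW',\qquad\text{and so}\quad \P(Z>0)\to1 .
\end{equation}
\end{theorem}

Let $f(y)=(\sinh y)^\beta(\cosh y)^{1-\beta}$, and let $x_0\geq0$ be the root of $f(x_0)=1$; thus $x_0=0$ if $\beta=0$. Let $x_c=x_c(N,n)$ be the root of $M_n(x_c)=1$, and let $\ell_c$ be the value of $\ell$ at $x_c$.

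\begin{corollary}\label{cor-window}
Let $2\leq n\leq N$ with $n/N\to\beta\in[0,1]$, and let $x=x_c(1+\Delta_N/\ell_c)\in(0,1]$ with $\Delta_N\to\Delta\in[-\infty,\infty]$. Then
\begin{equation}\label{eq-window}
\P(w\text{ is accessible from }u)\to1-\E\exp(-\kappa e^{\Delta}WW'),
\end{equation}
where $\kappa$ and $W$ are taken at $x_*=x_0$. If $n=o(N)$, then
\[
x_c\sim\sqrt{\frac{n-1}{N}\ln\frac Nn},\qquad \ell_c\sim(n-1)\ln\frac Nn,
\]
and the limit in \eqref{eq-window} is $1-\exp(-e^{\Delta-2})$.
\end{corollary}

\begin{remark}
The main theorem of Li \cite{Li} concerns $n=[\beta N]$ with $\beta>0$ fixed, and $x=x_0-\frac{\ln N}{f'(x_0)N}+\frac{b}{N}$. It says that $\P(Z>0)$ tends to $0$ if $b\to-\infty$, tends to $1$ if $b\to\infty$, and stays away from $0$ and $1$ if $b$ is bounded. For bounded $b$ we have $\theta=f'(x_0)$ and $M\sim\theta e^{\theta b}(\coth x_0)^{\beta N-n}$, so \eqref{eq-crit} gives the exact asymptotics. For example, for antipodal endpoints and fixed $b$,
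\[
\P(Z>0)\to1-\E\exp\Big(-\sqrt2\,(\sqrt2-1)^{1+\sqrt2}\,e^{\sqrt2\,b}\,WW'\Big).
\]
Splitting the population at the first birth shows that here $W$ has the law of $U^{\sqrt2}(W+\sqrt2\,W')$, where $U$ is an independent uniform $[0,1]$ variable.
\end{remark}

\begin{remark}
Give the vertices independent uniform $[0,1]$ costs, and let $\mathcal T$ be the least total cost of the inner vertices of a path from $u$ to $w$. Martinsson \cite{Mar15} proved that $\mathcal T\leq x$ has probability $\P(Z_{N,x}>0)$. Corollary~\ref{cor-window} therefore gives the fluctuations of this first-passage time: $\ell_c(\mathcal T/x_c-1)\Rightarrow\ln\big(E/(\kappa WW')\big)$, where $E$ is an independent standard exponential variable.
\end{remark}

Berestycki, Brunet and Shi \cite{BBS17} proved the bound $\E Z\leq M$, found the exponential growth rate of $\E Z$, and conjectured that $x_0$ is the threshold. This was proved by Martinsson \cite{Mar15} for $\beta\geq0.002$, and by Li \cite{Li} for all $\beta>0$, together with the order of the window. Schmiegelt and Krug \cite{SK} located the transition from zero to positive probability on a large class of Cartesian power graphs, again at linear distance. To our knowledge, no limit law for $Z$ was known on the undirected cube, and neither the scale of the threshold nor the window was known for $n=o(N)$.

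More is known on the directed cube. Hegarty and Martinsson \cite{HM14} found the threshold there. In \cite{BBS16} it is shown that, for $x=1-O(1/N)$, the number of accessible paths divided by its mean converges to a product of two independent exponential variables. The same product drives the Cox process found by Kistler, Schertzer and Schmidt \cite{KSS} for directed first-passage percolation. It also drives the mixed Poisson limit of Eide, G\"osgens and Pra{\l}at \cite{EGP} for direct increasing paths with values on the edges. In our setting the two factors are in general not exponential, and the paths come in clusters whose sizes are powers of $2$.

Our proof plants a size-biased accessible path and examines the excursions that leave it and return to it. This point of view comes from Martinsson \cite{Mar18} and is also used in \cite{SK}. From \cite{Li} we take the description of the path by independent counts of prescribed parity, the Poisson approximation for its short repetitions, and the separate treatment of an excursion that spans more than half of the path. Conditioning on the two ends follows \cite{BBS16,KSS,EGP}. We add an estimate on excursions that is uniform in $n$ and $x$, a description of the cluster of the planted path, and a comparison of the planted landscape with one in which only the two ends are planted. The comparison yields a differential equation for the Laplace transform of $Z$. No second moment of $Z$ is needed, which matters because $W$ has infinite variance when $\E\xi^2\geq2\theta$.

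The model is the House-of-Cards fitness landscape of evolutionary biology \cite{KL87}. Vertices are genotypes, and accessible paths are the sequences of mutations that selection permits. In these terms, Theorem~\ref{thm-main} says that near the threshold there are only a few essentially different routes to a given genotype. Each route can be varied at a Poisson number of places, by exchanging two consecutive mutations or by inserting a mutation that is undone two steps later.

\section{Accessibility percolation: subcritical and critical cases}\label{sec-crit}

In this section we prove \eqref{eq-mean}, \eqref{eq-sub} and \eqref{eq-crit}. Unless a lemma restricts $\lambda$, it holds for all $\lambda\in[0,\infty]$, and Section~\ref{sec-super} uses it for $\lambda=\infty$. We write $c,C$ for positive absolute constants that may change from line to line, and put $M_+=\max(M,1)$. Since $x\leq1$,
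\[
\ell=\frac{x(n+N\sinh^2x)}{\sinh x\cosh x}\asymp n+Nx^2\asymp n+(N-n)x^2 .
\]

\begin{lemma}\label{lem-small-x}
If $x\to0$, $h\geq2$ and $\ell=O(h)$, then $M_h(x)\to0$. Consequently $\lambda>0$ forces $\ell\to\infty$. If $\lambda>0$ and $x_*=0$, then $n/\ell\to0$ and $\mu=1$.
\end{lemma}
\begin{proof}
By \eqref{eq-M}, $M_h(x)\leq(h+2Nx^2)x^{h-1}e^{Nx^2/2}\leq e^{O(h)}x^{h/2}\to0$. Apply this with $h=n$ along any subsequence on which $\ell$ is bounded, or on which $x\to0$ and $\ell=O(n)$. Finally, $x\to0$ and $n=o(\ell)$ give $\ell\sim Nx^2$.
\end{proof}

\subsection{Proof of the first moment estimate}

\begin{defn}
A \emph{timed walk} $\omega$ is a walk $u=v_0,v_1,\ldots,v_L=w$, not necessarily self-avoiding, together with times $0=t_0<t_1<\cdots<t_L=x$. Let $a_i$ be the coordinate in which $v_{i-1}$ and $v_i$ differ; we say that $a_i$ is \emph{updated} at time $t_i$. Put $\delta_i=t_i-t_{i-1}$. We call the coordinates $1,\ldots,n$ \emph{odd} and the others \emph{even}. Let $\nu$ be counting measure on walks times Lebesgue measure on $(t_1,\ldots,t_{L-1})$.
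\end{defn}

A timed walk is determined by $a_L$ and by the sets $J_a\subset(0,x)$ of update times of the coordinates $a$. The only constraint is that $|J_a|$ has the parity of the coordinate $a$ if $a\neq a_L$, and the opposite parity if $a=a_L$. The subsets of $(0,x)$ of odd size have Lebesgue mass $\sinh x$, and those of even size have mass $\cosh x$. Summing over $a_L$ shows that $\nu$ has total mass $M$. Equivalently, the coefficient of $t^{k-1}/(k-1)!$ in $M_h(t)$ counts the walks of length $k$ between two vertices at distance $h$, as in \cite{BBS17,Li}.

Under $\Q$, let $\omega$ have law $\nu/M$ and let $X$ be independent of $\omega$ with law $\P$. Write $U_a$ for the total number of updates of $a$. Then:
\begin{itemize}
\item Given $a_L$, the sets $J_a$ are independent unit rate Poisson processes, each conditioned on its parity.
\item Given $(U_a)$, the sequence $(a_1,\ldots,a_L)$ is a uniform arrangement. Independently of it, $t_1,\ldots,t_{L-1}$ are the order statistics of $L-1$ uniform points in $(0,x)$.
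\end{itemize}
The phrase \emph{with high probability} refers to $\Q$, and $\OQ$, $\oQ$ denote orders of magnitude in $\Q$-probability. Set
\[
\tau=x/\lceil\ell\rceil,\qquad k_0=\lfloor\ell^{1/5}\rfloor,\qquad
A=|\{i:a_i=a_{i+1}\}|,\qquad B=|\{i:a_i=a_{i+2}\}| .
\]

\begin{defn}
A timed walk is \emph{good} if it has the following properties.
\begin{enumerate}[(G1)]
\item $L\leq2\ell$, $\max_i\delta_i\leq\tau\ln^2\ell$, and $t_j-t_i\geq\ell^{1/10}\tau$ whenever $j-i>k_0$.
\item Any $k_0$ consecutive updates contain at most one pair of equal updates. The first $k_0$ and the last $k_0$ updates are $2k_0$ distinct coordinates.
\item $H(v_i,v_j)\geq3$ whenever $j-i\geq5$ and $(i,j)\neq(0,L)$.
\end{enumerate}
\end{defn}
Note that (G2) implies $H(v_i,v_j)\in\{j-i,\,j-i-2\}$ for $0<j-i\leq k_0$.

\begin{lemma}\label{lem-short}
Properties (G1) and (G2) hold with high probability, and $\frac N2\sum_i\delta_i^2\to\mu$ in probability. The number $D$ of indices $i$ with $H(v_i,v_{i+4})=2$ is $\OQ(1)$. The pair $(A,B)$ converges in law to a pair $(A_*,B_*)$ of independent Poisson variables of mean $\mu$. These statements use only $\ell\to\infty$ and $Nx^2/\ell\to\mu$.
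\end{lemma}
\begin{proof}
Write $(m)_k=m(m-1)\cdots(m-k+1)$ and $S_k=\sum_a(U_a)_k$. Let $U$ be a Poisson variable of mean $x$ conditioned on its parity. Then $\E(U)_2=x^2$. If $U$ is odd, then $\E U=x\coth x$ and each moment of $U$ is $O(1)$. If $U$ is even, then $\E U=x\tanh x$ and each moment of $U$ is $O(x^2)$. The coordinate $a_L$ contributes $\OQ(1)$ to each $S_k$. By the inequalities of Chebyshev and Markov,
\begin{equation}\label{eq-S}
L=\ell+\OQ(\sqrt\ell),\qquad S_2=Nx^2+\OQ(\sqrt\ell),\qquad S_k=\OQ(\ell),\qquad\sum_{a\leq n}U_a=\OQ(n).
\end{equation}

Given $L$, the $\delta_i$ are distributed as $xE_i/(E_1+\cdots+E_L)$ with independent standard exponential $E_i$. This gives the bound on $\max\delta_i$, and $\sum\delta_i^2=(2+\oQ(1))x^2/L$. When $L\leq2\ell$, the event $t_{i+k_0}-t_i<\ell^{1/10}\tau$ has conditional probability at most $(2\ell^{1/10})^{k_0}/k_0!$. A union bound completes (G1).

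Now condition on $(U_a)$. Take $g$ disjoint sets of positions, of sizes $m_1,\ldots,m_g$, and put $m=\sum m_i$. The probability that the update sequence is constant on each set is at most
\begin{equation}\label{eq-groups}
S_{m_1}\cdots S_{m_g}/(L)_m=\OQ(\ell^{g-m}).
\end{equation}
Hence the first part of (G2) fails with conditional probability $\OQ(Lk_0^2\ell^{-2}+Lk_0^3\ell^{-2})$, and the second with conditional probability $\OQ(k_0^2/\ell)$. Both are $\oQ(1)$. In the same way, the conditional mean of $D$ is $\OQ(1)$.

The conditional mean of $(A)_p(B)_q$ is a sum over lists of $r=p+q$ distinct pairs of positions, $p$ of the form $\{i,i+1\}$ and $q$ of the form $\{i,i+2\}$. There are $(1+o(1))L^r$ lists of disjoint pairs. Each has probability $(S_2^r+\OQ(\ell^{r-1}))/(L)_{2r}$, where the error term accounts for choices in which two pairs use the same occurrence of a coordinate. In any other list the pairs form a graph with $g$ components and $m>2g$ vertices. There are $O(L^g)$ such lists for given $g$ and $m$, so by \eqref{eq-groups} they contribute $\OQ(1/\ell)$. Thus the conditional factorial moments converge in probability to $\mu^{p+q}$, which proves the last claim.
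\end{proof}

We turn to vertices that are far apart along the walk. For $0\leq t\leq x$ put $y=x-t$ and
\[
p_1(t)=\frac{\sinh t\cosh y}{\sinh x},\quad p_0(t)=\frac{\sinh t\sinh y}{\cosh x},\quad
\bar H(t)=np_1(t)+(N-n)p_0(t),\quad d(t)=\frac{\min(t,y)}{\tau}.
\]
A given interval of length $t$ contains an odd number of updates of $a\neq a_L$ with probability $p_1(t)$ if $a$ is odd, and $p_0(t)$ if $a$ is even.

From now on $R$ is a large parameter, which is fixed while $N\to\infty$. We write $o_R(1)$ for a quantity whose absolute value has $\lim_{R\to\infty}\limsup_{N\to\infty}$ equal to $0$. A pair $i<j$ is \emph{distant} if $j-i>k_0$ and $t_j-t_i\leq x-R\tau$.

\begin{lemma}\label{lem-long}
Fix $\eta>0$. With probability $1-o_R(1)$, every distant pair satisfies
\[
H(v_i,v_j)\geq\bar H(t_j-t_i)-\eta\,d(t_j-t_i).
\]
\end{lemma}
\begin{proof}
Cut $[0,x]$ into $\lceil\ell\rceil$ cells of length $\tau$. Take two cells separated by a gap of length $s$. Let $H^*$ count the coordinates $a\neq a_L$ that are updated an odd number of times in the gap and are not updated in either cell. If $t_i$ and $t_j$ lie in these two cells, then $H(v_i,v_j)\geq H^*$.

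Given $a_L$, the variable $H^*$ is a sum of independent indicators. The expected number of updates in a cell is at most $C$. So $H^*$ has mean at least $\bar H(s)-C$, and variance at most
\[
np_1(s)(1-p_1(s))+Np_0(s)+C\leq C(n+Nx^2)\frac{s(x-s)}{x^2}+C\leq C(d(s)+1).
\]
By Bernstein's inequality there is $c_\eta>0$ such that $\Q(H^*<\bar H(s)-\eta d(s)/2)\leq e^{-c_\eta d(s)}$ once $d(s)$ is large.

By (G1), we need only consider gaps with $(\ell^{1/10}-2)\tau\leq s\leq x-R\tau$. At most $d$ pairs of cells have $x-s=d\tau$. The union bound therefore costs at most
\[
\sum_{d\geq R}de^{-c_\eta d}+\lceil\ell\rceil^2e^{-c_\eta(\ell^{1/10}-2)}=o_R(1).
\]
Finally, $t_j-t_i$ is within $2\tau$ of $s$, and both $\bar H$ and $d$ are Lipschitz with constant $C/\tau$. The resulting additive error is absorbed by $\eta d/2$ when $R$ is large.
\end{proof}

The next lemma is deterministic. It is the reason why the proof is uniform in $n$ and $x$.

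\begin{lemma}\label{lem-key}
There is an absolute constant $\eta>0$ such that the following holds for large $\ell$. If $d=d(t)\geq1/\eta$ and $\bar H(t)-\eta d\leq h\leq2\ell$, then $h\geq\eta d$ and
\[
M_h(t)\leq\begin{cases}C\ell\,e^{-cd}&\text{if }t\leq x/2,\\ CM_+e^{-cd}&\text{if }t>x/2.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $r=\sinh t/\sinh x$. We have $p_1(t)\geq r$, $r(1-r)\geq cty/x^2$ and $p_0(t)\geq cty$. Hence, for an absolute constant $c_1>0$,
\begin{equation}\label{eq-Hbar}
\bar H(t)\geq nr^2+c\,(n+(N-n)x^2)\,ty/x^2\geq nr^2+c_1d .
\end{equation}
We take $\eta=c_1/24$, which gives $h\geq\eta d$.

Let $\rho(t)=\ln\cosh t/\ln\coth t$. In terms of $z=\sinh^2t$ we have $\rho=\ln(1+z)/\ln(1+1/z)$, so
\[
z\frac{d}{dz}\ln\rho=\frac{z}{(1+z)\ln(1+z)}+\frac{1}{(1+z)\ln(1+1/z)}\geq\frac1{1+z}+\frac z{1+z}=1 .
\]
Thus $\rho(t)/\sinh^2t$ is increasing. Also, by \eqref{eq-M},
\begin{equation}\label{eq-Mh}
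M_h(t)\leq C\ell\,(\tanh t)^{h-1}(\cosh t)^{N-2}=C\ell\,(\tanh t)^{h-1-(N-2)\rho(t)} .
\end{equation}

\medskip\noindent{\bf Case 1: $t\leq x/2$.}
Since $t\leq1/2$ and $\rho(1/2)/\sinh^2(1/2)=0.573\ldots$, we have $\rho(t)\leq0.58\sinh^2t$. Since $y\geq t$, we have $p_1(t)\geq p_0(t)\geq\sinh^2t/\cosh1\geq0.64\sinh^2t$. So $N\rho(t)\leq\frac{11}{12}\bar H(t)$, and \eqref{eq-Hbar} gives $h-N\rho(t)\geq\eta d$. By \eqref{eq-Mh}, $M_h(t)\leq C\ell(\tanh1)^{\eta d-1}$.

\medskip\noindent{\bf Case 2: $t>x/2$.}
Put $\ell'=n+N\sinh^2x\asymp\ell$. By \eqref{eq-M},
\[
(N-2)\rho(x)=n-1+\frac{\ln(M/\ell')}{\ln\coth x}.
\]
Multiplying by $r^2\ln\coth t$ and using $\rho(t)\leq r^2\rho(x)$, we get
\[
(\cosh t)^{N-2}\leq(\coth t)^{r^2(n-1)}(M/\ell')^{\vartheta},\qquad\text{where}\quad\vartheta=r^2\,\frac{\ln\coth t}{\ln\coth x}.
\]
We have $r^2\leq\vartheta\leq1$, because $\ln(1+1/z)$ decreases and $z\ln(1+1/z)$ increases. Therefore \eqref{eq-Mh} and \eqref{eq-Hbar} give
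\[
M_h(t)\leq CM_+\ell^{1-r^2}(\tanh t)^{h-1-nr^2}\leq CM_+\ell^{1-r^2}(\tanh1)^{\eta d-1}.
\]
Since $1-r^2\leq Cy/x\leq Cd/\ell$, the factor $\ell^{1-r^2}$ is at most $\exp(Cd\ln\ell/\ell)$. This is absorbed for large $\ell$.
\end{proof}

It remains to treat the pairs that lie near the two ends of the walk.

\begin{lemma}\label{lem-ends}
The number of indices $i$ with $t_i\leq R\tau$ or $t_i\geq x-R\tau$ is $\OQ(1)$. Consider the pairs $(i,j)\neq(0,L)$ with $t_j-t_i>x-R\tau$. With high probability they all satisfy $H(v_i,v_j)\geq3$. If $x_*=0$ or $\lambda=0$, the sum of $M_{H(v_i,v_j)}(t_j-t_i)$ over them is $\oQ(M_+)$.
\end{lemma}
\begin{proof}
Given $L$, the number in question has mean at most $2+2RL/\ell$. So there are $\OQ(1)$ such pairs, and for each of them $h=H(v_i,v_j)$ satisfies $|h-n|\leq i+L-j=\OQ(1)$.

Passing to subsequences, we may assume that either $n/\ell\to0$ or $\ell=O(n)$. In the first case, \eqref{eq-S} shows that only a fraction $\oQ(1)$ of the updates concern odd coordinates. With high probability the first $i$ and the last $L-j$ updates are then distinct even coordinates, so $h\geq n+1\geq3$. In the second case, $h\geq n/2\to\infty$ with high probability.

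For the last claim, note that
\[
M_h(t_j-t_i)\leq M_h(x)=M\,\frac{h+N\sinh^2x}{n+N\sinh^2x}\,(\tanh x)^{h-n}.
\]
If $x_*>0$ and $\lambda=0$, this is $\OQ(M)=\oQ(1)$. If $x_*=0$, it is $\OQ(xM)$ in the first case, and it is $\oQ(1)$ in the second case by Lemma~\ref{lem-small-x}.
\end{proof}

\paragraph{Proof of \eqref{eq-mean}.}
Property (G3) follows from (G2) when $j-i\leq k_0$. It follows from Lemmas~\ref{lem-long} and~\ref{lem-key} for distant pairs, and from Lemma~\ref{lem-ends} for the remaining pairs. So it holds with probability $1-o_R(1)$. As it does not involve $R$, it holds with high probability. Thus $\omega$ is good with high probability.

Let $\cS$ be the event that $\omega$ is self-avoiding. A good walk is self-avoiding if and only if $A=0$, so $\Q(\cS)\to e^{-\mu}$. A self-avoiding path of length $L$ is accessible with probability $x^{L-1}/(L-1)!$, which is its $\nu$-mass. Hence $\E Z=M\,\Q(\cS)$.\qed

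\subsection{Proof of the subcritical estimate}

On $\cS$, let $X^\omega$ be the landscape obtained from $X$ by giving each $v_i$ the value $t_i$. Summing over paths and integrating over the values along each path, we get, for bounded measurable $F$,
\begin{equation}\label{eq-plant}
\E[ZF(X)]=M\,\EQ[1_\cS F(X^\omega)].
\end{equation}
In what follows, statements about $X^\omega$ are made on $\cS$, and exceptional events are understood to be intersected with $\cS$. Put
\[
\sigma=R\tau\quad\text{if $x_*>0$ and $\lambda>0$},\qquad\sigma=0\quad\text{otherwise}.
\]
Call $v_i$ \emph{early} if $t_i\leq\sigma$, \emph{late} if $t_i\geq x-\sigma$, and \emph{middle} otherwise. A pair $(i,j)$ is \emph{spanning} if $v_i$ is early and $v_j$ is late. We assume throughout that $\omega$ is good and has at most $k_0/4$ early or late vertices, which holds with high probability. Put $\eps_N=\ln^4\ell/\ell$. By (G1),
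\[
\max_i\delta_i=O(\eps_N),\qquad N\max_i\delta_i^2=O(\eps_N),\qquad L\eps_N^2\to0,\qquad k_0^2\eps_N\to0 .
\]

\begin{defn}
An \emph{excursion} from $v_i$ to $v_j$, where $i<j$, is a self-avoiding path between them with no inner vertex on $\omega$. It is \emph{open} if it is accessible in $X^\omega$, \emph{spanning} if $(i,j)$ is spanning, and \emph{trivial} if it is the edge $v_iv_{i+1}$. Writing $e_a$ for the unit vectors and adding modulo $2$, we call the following nontrivial excursions \emph{local}.
\begin{itemize}
\item A \emph{chord} is an edge $v_iv_{i+3}$. There are $B$ chords, and they are all open.
\item A \emph{corner} is an excursion $v_i,\ v_i+e_{a_{i+2}},\ v_{i+2}$. Given $\omega$, it is open with probability $\delta_{i+1}+\delta_{i+2}$.
\item A \emph{detour} is an excursion $v_i,\ v_i+e_a,\ v_{i+1}+e_a,\ v_{i+1}$. Given $\omega$, it is open with probability $\delta_{i+1}^2/2$.
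\end{itemize}
\end{defn}

Let $\Gamma_{ij}$ be the conditional mean, given $\omega$, of the number of open nontrivial excursions from $v_i$ to $v_j$. Then $\Gamma_{ij}\leq M_{H(v_i,v_j)}(t_j-t_i)$. Let $\Sigma_0$ be the sum of $\Gamma_{ij}$ over the pairs with $t_j-t_i\leq x/2$. Let $\Sigma_1$ be the sum over the non-spanning pairs with $t_j-t_i>x/2$.

\begin{lemma}\label{lem-exc}
The excursions that are not local contribute $\oQ(1)$ to $\Sigma_0$, and $\Sigma_0=\OQ(1)$. For every $\zeta>0$ we have $\Q(\Sigma_1>\zeta M_+)=o_R(1)$.
\end{lemma}
\begin{proof}
Write $k=j-i$, $h=H(v_i,v_j)$ and $t=t_j-t_i$. Suppose first that $k\leq k_0$, so that $Nt^2\leq1$. For all $t\leq N^{-1/2}$, \eqref{eq-M} gives $M_h(t)\leq Cht^{h-1}$. The power series $M_h$ has nonnegative coefficients, so we may compare its tails with its value at $N^{-1/2}$. This shows that walks of length at least $3$ contribute at most $CNt^2$ to $M_1(t)$, and those of length at least $5$ contribute at most $CN^2t^4$. Likewise, walks of length at least $4$ contribute at most $CNt^3$ to $M_2(t)$. The nontrivial excursions that are not local therefore contribute as follows.

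\medskip\noindent{\bf Case (a): $(k,h)=(1,1)$ or $(2,2)$.} They have length at least $5$ or at least $4$, respectively. They contribute $O(\eps_N^2)$ for each $i$.

\medskip\noindent{\bf Case (b): $(k,h)=(3,1)$ or $(4,2)$.} There are $B+D$ such pairs, and each contributes $O(\eps_N)$.

\medskip\noindent{\bf Case (c): $k\leq k_0$ and $h\geq3$.} Since $k\in\{h,h+2\}$, the contribution for each $i$ is at most $C\sum_{h=3}^{k_0}h\,(Ch\eps_N)^{h-1}=O(\eps_N^2)$.

\medskip\noindent{\bf Case (d): $k>k_0$ and $t\leq x/2$.} These pairs are distant and have $d(t)\geq\ell^{1/10}$. By Lemmas~\ref{lem-long} and~\ref{lem-key}, with high probability they contribute at most $C\ell^3\exp(-c\ell^{1/10})$ in total.

\medskip\noindent The sum of all these contributions is $\oQ(1)$. The local excursions contribute at most $B+2x+\frac N2\sum\delta_i^2=\OQ(1)$.

We turn to $\Sigma_1$. By Lemmas~\ref{lem-long} and~\ref{lem-key}, with probability $1-o_R(1)$ the distant pairs contribute at most
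\[
CM_+e^{-cR/2}\Big(\sum_ie^{-ct_i/(2\tau)}\Big)\Big(\sum_je^{-c(x-t_j)/(2\tau)}\Big).
\]
The two sums do not depend on $R$, and each has conditional mean at most $2+CL/\ell$ given $L$. If $\sigma=R\tau$, every pair counted in $\Sigma_1$ is distant. If $\sigma=0$, the other pairs are covered by Lemma~\ref{lem-ends}.
\end{proof}

Call an index $i$ \emph{regular} if $k_0/2\leq i\leq L-k_0/2$ and no chord starts at an index within $10$ of $i$. Let $G$ be the number of open corners and detours that start at regular indices.

\begin{lemma}\label{lem-local}
With high probability there are exactly $B+G$ open local excursions, their starting indices are more than $10$ apart, and all their endpoints are middle vertices. The total variation distance between the conditional law of $G$ given $\omega$ and the Poisson law of mean $2x_*+\mu$ is $\oQ(1)$.
\end{lemma}
\begin{proof}
By (G2), chords are far from one another and from the ends of the walk. The corners and detours starting at a given index have total probability $O(\eps_N)$ of being open. There are $O(k_0+B)$ irregular indices, so with high probability none of them starts an open corner or detour.

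At a regular index $i$ there is one corner, and there is one detour for each of the $N-3$ coordinates $a\notin\{a_i,a_{i+1},a_{i+2}\}$. Hence
\[
\EQ[G\mid\omega]=2x+\frac N2\sum_i\delta_i^2+\oQ(1)=2x_*+\mu+\oQ(1).
\]
Consider two distinct corners or detours with regular starting indices. If these indices are more than $10$ apart, (G3) shows that they have no common inner vertex. If the two bypass a common edge of $\omega$, they again have no common inner vertex; this follows from parity and the restriction on $a$. In the remaining case their time intervals have disjoint interiors, so they cannot both be open if they share an inner vertex. In every case, the probability that both are open is at most the product of the two probabilities.

We use the Chen--Stein bound \cite[Theorem 1]{AGG}. Suppose that each indicator $I_\alpha$ is independent of the family of indicators outside a neighborhood $\mathcal N_\alpha\ni\alpha$. Then the total variation distance from $\sum I_\alpha$ to the Poisson law with the same mean is at most $2(b_1+b_2)$, where
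\[
b_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\E I_\alpha\,\E I_{\alpha'},\qquad b_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\E[I_\alpha I_{\alpha'}].
\]
Let the neighbors of an excursion be those whose starting index is within $10$ of its own. Then $b_2\leq b_1=O(L\eps_N^2)\to0$. This proves the Poisson approximation. Since $b_2\to0$, with high probability no two neighbors are both open.
\end{proof}

Let $\hat X$ be obtained from $X$ by giving only the early and late vertices $v_i$ the values $t_i$. If $\sigma=0$, then $\hat X=X$. Let $V$ be the set of middle vertices, and let $T$ be the set of vertices off $\omega$ that have a neighbor in $V$. The landscapes $X^\omega$ and $\hat X$ agree outside $V$. Let $Z^\circ$ be the number of accessible paths from $u$ to $w$, in either of them, that avoid $V\cup T$.

\begin{lemma}\label{lem-compare}
If $\lambda<\infty$, then with probability $1-o_R(1)$,
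\[
Z(X^\omega)=Z^\circ+2^{B+G}\qquad\text{and}\qquad Z(\hat X)=Z^\circ .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem-exc} and~\ref{lem-local}, the following event $\mathcal E$ holds with probability $1-o_R(1)$. There are exactly $B+G$ open excursions that are neither trivial nor spanning. They are all local, they bypass disjoint parts of $\omega$, and they have both endpoints in $V$. We work on $\mathcal E$, and ignore ties between values, which have probability $0$.

An accessible path of $X^\omega$ visits vertices of $\omega$ in increasing order of their indices, so it is a concatenation of open excursions. It meets $V$ if and only if none of these is spanning. Hence the accessible paths that meet $V$ are obtained from $\omega$ by using an arbitrary subset of the $B+G$ local excursions. There are $2^{B+G}$ of them.

Suppose next that an accessible path avoids $V$ but passes through some $z\in T$. Let $v_j\in V$ be a neighbor of $z$, and let $v_i$ and $v_{i'}$ be the endpoints of the excursion containing $z$. If $X_z<t_j$, follow this excursion from $v_i$ to $z$ and then step to $v_j$. If $X_z>t_j$, step from $v_j$ to $z$ and then follow it to $v_{i'}$. Either way we get an open nontrivial excursion with exactly one endpoint in $V$, which is impossible on $\mathcal E$. This proves the first identity.

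For the second identity it remains to exclude accessible paths of $\hat X$ that meet $V$. Follow the sign of $\hat X-X^\omega$ over the successive visits of such a path to $\omega$. It is zero at $u$ and at $w$, and it is nonzero exactly at the visits to $V$. So there are consecutive visits $v_i$ and $v_j$, at least one of them in $V$, such that
\begin{equation}\label{eq-sign}
t_i\leq\hat X_{v_i}<\hat X_{v_j}\leq t_j .
\end{equation}
The piece of the path between them is then an open non-spanning excursion for $X^\omega$. On $\mathcal E$ this forces $1\leq j-i\leq3$. Given $\omega$, the event \eqref{eq-sign} has probability $O(\eps_N^2)$ for each such pair with both vertices in $V$. It has probability $O(\eps_N)$ for each of the at most $12$ such pairs with exactly one vertex in $V$. The total tends to $0$.
\end{proof}

Let $K^*$ be a Poisson variable of mean $2x_*+2\mu$. Comparing probability mass functions gives, for bounded $g$,
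\begin{equation}\label{eq-tilt}
e^{-\mu}\,\E\big[2^{-K^*}g(2^{K^*})\big]=\kappa\,\E g(2^K).
\end{equation}

\paragraph{Proof of \eqref{eq-sub}.}
Here $\sigma=0$, so $Z^\circ\leq Z(X)$, which is $0$ with high probability. By Lemma~\ref{lem-compare}, $Z(X^\omega)=2^{B+G}$ with high probability. Let $g$ be a bounded function on the positive integers, and apply \eqref{eq-plant} with $F=1_{\{Z>0\}}g(Z)/Z$. Lemmas~\ref{lem-short} and~\ref{lem-local}, together with \eqref{eq-tilt}, give
\[
\frac{\E[g(Z);Z>0]}{M}=\EQ\big[1_{\{A=0\}}2^{-B-G}g(2^{B+G})\big]+o(1)\to\kappa\,\E g(2^K).
\]
Taking $g=1$ gives the first claim, and general $g$ gives the second.\qed

\subsection{Proof of the critical limit law}

In this subsection $\lambda>0$. We first check that $W$ is not degenerate. The argument is standard for additive martingales of branching processes; compare \cite{Big77}.

\begin{lemma}\label{lem-W}
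We have $\E W=1$ and $W>0$ almost surely.
\end{lemma}
\begin{proof}
We may assume $x_*>0$. Since $M^{1/N}\to f(x_*)$ and $\lambda>0$, we have $f(x_*)\geq1$, that is, $\beta\ln\coth x_*\leq\ln\cosh x_*$. Using $\ln z\leq(z-1/z)/2$ for $z\geq1$, and $\cosh x_*<2$, we get
\[
\E[\xi\ln\xi]\leq\beta\coth x_*\ln\coth x_*\leq\coth x_*\ln\cosh x_*\leq\tfrac12\sinh x_*<\tanh x_*\leq\theta .
\]
Hence $\E\xi^p<p\theta$ for some $p\in(1,2]$. The martingale $W_s$ has finite variation. By the Burkholder--Davis--Gundy inequality, $\E|W_s-1|^p$ is at most a constant times the expected sum of the $p$th powers of its jumps. This expected sum is at most
\[
\E\xi^p\int_0^\infty e^{(\E\xi^p-p\theta)r}\,dr<\infty .
\]
So $W_s$ is bounded in $L^p$ and $\E W=1$. In particular $\pi_0=\P(W=0)<1$. By the branching property, $\pi_0=\E\pi_0^{Y_s}$, where $Y_s$ is the population size at time $s$. Since $Y_s\to\infty$, we get $\pi_0=0$.
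\end{proof}

An \emph{initial path} is an accessible path that starts at $u$ and has all its values in $[0,\sigma]$. A \emph{terminal path} is an accessible path that ends at $w$ and has all its values in $[x-\sigma,x]$. Paths of length $0$ are allowed. Let $H(\pi,\pi')$ be the distance from the last vertex of an initial path $\pi$ to the first vertex of a terminal path $\pi'$. Summing over all such pairs, define
\[
\Lambda=\Lambda(X)=\sum_{\pi,\pi'}M_{H(\pi,\pi')}(x-2\sigma).
\]
If $x_*=0$, then $\sigma=0$ and $\Lambda=M$.

\begin{lemma}\label{lem-Lambda}
If $x_*>0$, then $\Lambda/M\Rightarrow W_sW'_s$, where $s=R/\theta$ and the two martingales are independent.
\end{lemma}
\begin{proof}
We have $N\sigma\to s$. Raise a level $t$ from $0$ to $\sigma$, and follow the set of vertices that can be reached from $u$ by an accessible path with values at most $t$. A neighbor $z$ of this set joins it when $t$ reaches $X_z$. All that has been revealed about $X_z$ before then is that it avoids a subinterval of $[0,t]$. So each neighbor other than $w$ joins at rate $1+O(\sigma)$.

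Suppose that the set has at most $k$ members, and that each member other than $u$ was obtained from an earlier one by changing a previously unused coordinate. At most $k^2$ neighbors of the set arise by changing a used coordinate. Every other neighbor is adjacent to exactly one member. Each member has $n-O(k)$ unused odd coordinates and $N-n-O(k)$ unused even ones. Thus, on the time scale $Nt$, each member gives birth through an unused odd coordinate at rate $\beta+o(1)$, and through an unused even coordinate at rate $1-\beta+o(1)$. Births through used coordinates occur at total rate $O(k^2/N)$. The population defining $W_s$ does not explode. Therefore the resulting family tree, with its marks odd and even, converges in law to the tree of that population at time $s$.

Now explore in the same way downward from $w$, treating the coordinates used in the first tree as used. The first exploration excludes its own members, and changes the other rates only by a factor $1+O(\sigma)$. So the two trees converge jointly to independent copies. With high probability all their edges use distinct coordinates, and the initial and terminal paths are exactly the paths in the trees from and to their roots.

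If $\pi$ and $\pi'$ together use $k_1$ odd and $k_2$ even coordinates, then $H(\pi,\pi')=n-k_1+k_2$. By \eqref{eq-M},
\[
M_{n-k_1+k_2}(x-2\sigma)/M\to(\coth x_*)^{k_1}(\tanh x_*)^{k_2}e^{-2\theta s}.
\]
Summing over the pairs proves the lemma.
\end{proof}

The landscape $\hat X$ is defined whenever the early and late vertices of $\omega$ are distinct, even if $\omega$ is not self-avoiding. This event has high probability, and we set $F(\hat X)=0$ when it fails.

\begin{lemma}\label{lem-indep}
Uniformly over functions $F$ and $\chi$ with values in $[0,1]$,
\[
\EQ[\chi(A,B)F(\hat X)]=\E\chi(A_*,B_*)\cdot\frac{\E[\Lambda F(X)]}{M}+o(1).
\]
\end{lemma}
\begin{proof}
If $\sigma=0$, this is Lemma~\ref{lem-short}. Otherwise, a timed walk splits uniquely into its early part $\pi$, its late part $\pi'$, and a walk joining them whose inner times lie in $(\sigma,x-\sigma)$. The joining walks have total mass $M_{H(\pi,\pi')}(x-2\sigma)$. As in \eqref{eq-plant}, it follows that
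\[
\E[\Lambda F(X)]=M\,\EQ F(\hat X).
\]
Condition on the early and late parts, including their times. The joining walk, after a shift of time, is then a random timed walk with parameters $H(\pi,\pi')=n+\OQ(1)$ and $x-2\sigma$. For these parameters $\ell$ is multiplied by $1+\oQ(1)$, so Lemma~\ref{lem-short} applies with the same $\mu$. By (G2), with high probability the joining walk has the same values of $A$ and $B$ as $\omega$. Since $\hat X$ depends on $\omega$ only through the early and late parts, the lemma follows.
\end{proof}

Let $\Lambda^\circ$ be defined like $\Lambda(\hat X)$, but using only the initial and terminal paths that avoid $V\cup T$.

\begin{lemma}\label{lem-Lambda-same}
With high probability, $\Lambda(X^\omega)=\Lambda(\hat X)=\Lambda^\circ$.
\end{lemma}
\begin{proof}
We may assume $\sigma>0$, so that $\sigma=O(1/N)$ for fixed $R$. Suppose that an initial path of $X^\omega$ or of $\hat X$ meets $V\cup T$. Let $z$ be its first vertex in $V\cup T$, and let $v_i$ be its last vertex on $\omega$ before $z$. Then $v_i$ is early. The vertices after $v_i$, up to and including $z$, carry their original values from $X$, and these are increasing and at most $\sigma$. Given $\omega$, $v_i$ and $z$, the expected number of such pieces is at most
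\[
(\sinh\sigma)^h(\cosh\sigma)^{N-h}\leq2\sigma^h,\qquad\text{where }h=H(v_i,z)\geq1 .
\]
Fix a middle vertex $v_j$, and sum this bound over the vertices $z\neq v_i$ that are equal or adjacent to $v_j$. The result is $O(1/N)$ if $H(v_i,v_j)\leq2$, which by (G3) happens for at most four values of $j$. It is $O(1/N^2)$ otherwise. There are $O(N)$ middle vertices and $\OQ(1)$ early ones, so the total is $\oQ(1)$. Terminal paths are treated symmetrically.
\end{proof}

\paragraph{Proof of \eqref{eq-crit}.}
Let $0<\lambda<\infty$. Put $\psi(q)=e^{-\mu}\E\exp(-q2^{K^*})$. By \eqref{eq-tilt},
\[
\Psi(q):=\int_0^q\psi(r)\,dr=\kappa\,\E\big[1-\exp(-q2^K)\big].
\]
We claim that, uniformly in $q,b\geq0$, the function $F=e^{-qZ-b\Lambda}$ satisfies
\begin{equation}\label{eq-stein}
\E[ZF]=\psi(q)\,\E[\Lambda F]+o_R(1).
\end{equation}
Put $F^\circ=e^{-qZ^\circ-b\Lambda^\circ}$, and let $\chi_q(k)=\E\exp(-q2^{k+G_*})$, where $G_*$ is Poisson of mean $2x_*+\mu$. Given $\omega$, the variable $G$ depends only on the values on $T$, while $F^\circ$ depends only on the values outside $V\cup T$. So they are conditionally independent, and
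\begin{align*}
\E[ZF]&=M\,\EQ\big[1_\cS\exp(-q2^{B+G})F^\circ\big]+o_R(1)&&\text{by \eqref{eq-plant} and Lemmas~\ref{lem-compare}, \ref{lem-Lambda-same}}\\
&=M\,\EQ\big[1_\cS\,\chi_q(B)F^\circ\big]+o_R(1)&&\text{by Lemma~\ref{lem-local}}\\
&=M\,\EQ\big[1_{\{A=0\}}\chi_q(B)F(\hat X)\big]+o_R(1)&&\text{by Lemmas~\ref{lem-compare}, \ref{lem-Lambda-same}}\\
&=\psi(q)\,\E[\Lambda F]+o_R(1)&&\text{by Lemma~\ref{lem-indep}}.
\end{align*}
This proves \eqref{eq-stein}.

Fix $q_0>0$, and for $0\leq q\leq q_0$ let
\[
\Phi(q)=\E\exp\big(-qZ-(\Psi(q_0)-\Psi(q))\Lambda\big).
\]
By \eqref{eq-stein}, $\Phi'(q)=o_R(1)$ uniformly in $q$. Comparing $\Phi(q_0)$ with $\Phi(0)$ gives
\[
\E e^{-q_0Z}=\E e^{-\Psi(q_0)\Lambda}+o_R(1).
\]
Let $N\to\infty$ and then $R\to\infty$. By Lemma~\ref{lem-Lambda}, or by $\Lambda=M$ if $x_*=0$, we obtain
\[
\E e^{-q_0Z}\to\E\exp(-\lambda\Psi(q_0)WW').
\]
The right side is the Laplace transform of $\sum_{i\leq\Pi}2^{K_i}$. As $Z$ is integer valued, $\P(Z=0)\to\P(\Pi=0)$.\qed

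\section{Accessibility percolation: supercritical case}\label{sec-super}

Let $\lambda=\infty$. The planted path may now have many open long excursions, so Lemma~\ref{lem-compare} is not available. It is enough to have a one-sided comparison at the scale $M$.

\begin{lemma}\label{lem-one-sided}
For every $\zeta>0$, we have $Z(X^\omega)\leq Z(\hat X)+\zeta M$ with probability $1-o_R(1)$.
\end{lemma}
\begin{proof}
The accessible paths that avoid $V$ are the same in the two landscapes. An accessible path of $X^\omega$ that meets $V$ is a concatenation of open non-spanning excursions, and it is determined by the nontrivial ones. These excursions have disjoint sets of inner vertices, so given $\omega$ they are open independently. At most one of them has $t_j-t_i>x/2$. Hence the conditional mean of the number of such paths is at most
\[
(1+\Sigma_1)\prod_{t_j-t_i\leq x/2}(1+\Gamma_{ij})\leq(1+\Sigma_1)e^{\Sigma_0}.
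\]
The variable $\Sigma_0$ does not depend on $R$. The claim follows from Lemma~\ref{lem-exc}, Markov's inequality and $M\to\infty$.
\end{proof}

\paragraph{Proof of \eqref{eq-super}.}
Put $Y=Z/M$ and $\tilde Y=e^{-\mu}\Lambda/M$, and fix $q_0>0$. Let $F=e^{-qY-b\tilde Y}$ with $q,b\in[0,q_0]$. By \eqref{eq-plant} and Lemmas~\ref{lem-one-sided}, \ref{lem-Lambda-same} and~\ref{lem-indep}, uniformly in $q$ and $b$,
\begin{equation}\label{eq-stein-super}
\E[YF]=\EQ[1_\cS F(X^\omega)]\geq\EQ[1_{\{A=0\}}F(\hat X)]+o_R(1)=\E[\tilde YF]+o_R(1).
\end{equation}
If $q=0$, then $F$ depends only on $\Lambda$. In that case Lemma~\ref{lem-Lambda-same} turns the inequality into an equality.

By \eqref{eq-stein-super}, the derivative of $q\mapsto\E\exp(-qY-(q_0-q)\tilde Y)$ is at most $o_R(1)$ on $[0,q_0]$. Therefore
\[
\E e^{-q_0Y}\leq\E e^{-q_0\tilde Y}+o_R(1).
\]
For the reverse inequality we use convexity and the equality case of \eqref{eq-stein-super}:
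\[
\E e^{-q_0Y}\geq\E e^{-q_0\tilde Y}-q_0\,\E\big[(Y-\tilde Y)e^{-q_0\tilde Y}\big]=\E e^{-q_0\tilde Y}+o_R(1).
\]
Letting $N\to\infty$ and then $R\to\infty$, and using Lemma~\ref{lem-Lambda} (or $\Lambda=M$ if $x_*=0$), we get $Z/M\Rightarrow e^{-\mu}WW'$. Together with \eqref{eq-mean} and Lemma~\ref{lem-W}, this proves \eqref{eq-super}.\qed

\paragraph{Proof of Corollary~\ref{cor-window}.}
The function $M_n$ increases from $M_n(0)=0$, and $M_n(y)^{1/N}\to f(y)$ for each fixed $y>0$. Hence $x_c\to x_0<1$. By Lemma~\ref{lem-small-x}, $\ell_c\to\infty$. From \eqref{eq-M},
\[
x\frac{d}{dx}\ln M=\ell+O(1),\qquad x\frac{d}{dx}\ln\ell=O(1).
\]
So for finite $\Delta$ we have $\ell\sim\ell_c$ and $M\to e^\Delta$, and \eqref{eq-window} follows from \eqref{eq-crit}. The cases $\Delta=\pm\infty$ follow because $\P(Z>0)$ is increasing in $x$ and $W>0$ almost surely.

If $n=o(N)$, then $x_*=0$ and $W=1$. Lemma~\ref{lem-small-x} gives $\mu=1$, so $\kappa=e^{-2}$ and $\ell_c\sim Nx_c^2\to\infty$. Taking logarithms in $M_n(x_c)=1$ now yields $Nx_c^2\sim(n-1)\ln(1/x_c^2)$. Taking logarithms once more gives $\ln(1/x_c^2)\sim\ln(N/n)$, and the stated asymptotics follow.\qed

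\begin{thebibliography}{99}

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{BBS16} J.~Berestycki, \'E.~Brunet and Z.~Shi. The number of accessible paths in the hypercube. \emph{Bernoulli} 22 (2016), 653--680.

\bibitem{BBS17} J.~Berestycki, \'E.~Brunet and Z.~Shi. Accessibility percolation with backsteps. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 14 (2017), 45--62.

\bibitem{Big77} J.~D.~Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 25--37.

\bibitem{EGP} A.~Eide, M.~G\"osgens and P.~Pra{\l}at. Direct paths in the temporal hypercube. arXiv:2509.18931.

\bibitem{HM14} P.~Hegarty and A.~Martinsson. On the existence of accessible paths in various models of fitness landscapes. \emph{Ann. Appl. Probab.} 24 (2014), 1375--1395.

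\bibitem{KL87} S.~Kauffman and S.~Levin. Towards a general theory of adaptive walks on rugged landscapes. \emph{J. Theoret. Biol.} 128 (1987), 11--45.

\bibitem{KSS} N.~Kistler, A.~Schertzer and M.~A.~Schmidt. Oriented first passage percolation in the mean field limit, 2. The extremal process. arXiv:1808.04598.

\bibitem{Li} L.~Li. Phase transition for accessibility percolation on hypercubes. arXiv:1502.07642.

\bibitem{Mar15} A.~Martinsson. Accessibility percolation and first-passage site percolation on the unoriented binary hypercube. arXiv:1501.02206.

\bibitem{Mar18} A.~Martinsson. First-passage percolation on Cartesian power graphs. arXiv:1506.08564.

\bibitem{SK} B.~Schmiegelt and J.~Krug. Accessibility percolation on Cartesian power graphs. arXiv:1912.07925.

\end{thebibliography}

\end{document}
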